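\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qrst}{q\mathrm{RS}t}
\DeclareMathOperator{\wt}{wt}

\title{$\qrst$ and the KPZ equation:\\ a Schensted theorem for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
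We prove that the first row of the Aigner--Frieden $\qrst$ growth diagram converges, jointly in space and time, to the narrow wedge solution of the KPZ equation as $q\to1$. The second Macdonald parameter $t$ is arbitrary as long as $1-t\gg1-q$, although for $t>0$ the first row does not evolve autonomously. The proof rests on a conservation law for the bumping rule, which also gives an exact relation between the shape of any permutation and its increasing subsequences. At $t=0$ we obtain the multi-point convergence of deformed polynuclear growth anticipated by Aggarwal, Borodin and Wheeler. At $q=0$ we prove convergence to the directed landscape for every fixed $t$.
\end{abstract}

\section{Introduction}

Schensted's theorem \cite{Sch} says that the first row of the Robinson--Schensted (RS) shape of a permutation is the length of its longest increasing subsequence. Much of the role of RS in probability comes from this fact. Apply RS to the points of a Poisson process in the rectangle $(0,a]\times(0,b]$, and call the resulting shape $\la(a,b)$. Then $\la_1(a,b)$ is the height of a growing interface, with time $a+b$ and position $a-b$ \cite{PS}. Its space-time scaling limit is given by the directed landscape \cite{DV}, the central object of the Kardar--Parisi--Zhang (KPZ) universality class.

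Randomized versions of RS with one parameter \cite{OP,BP,BuP,MP} were developed largely in order to extend this picture. They typically have a row or column that evolves on its own, and this makes asymptotic analysis possible. Aigner and Frieden \cite{AF} found a version, called $\qrst$, with both Macdonald parameters $q$ and $t$. When $t>0$, the transition probabilities of its first row depend on the other rows. The theory of Macdonald processes \cite{BC,BCGS} describes the field $\la(a,b)$ along down-right paths, but it does not determine the joint law at a point and at a point in its future. That law depends on the insertion rule itself.

In this paper we find the space-time limit of the first row of $\qrst$. For $0<q<1$ and $0\le t<1$, put
\[
U(\la)=(1-t)\sum_{i\ge1}t^{i-1}q^{-\la_i},\qquad\qquad w=\frac{(1-q)(1-t)}{q}.
\]
Our starting point is a replacement for Schensted's theorem.

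\begin{thm}\label{thm_Sch}
Let $\sigma$ be any permutation, and let $\mathrm{inc}_k(\sigma)$ be the number of its increasing subsequences of length $k$. If $\la$ is the random shape that $\qrst$ assigns to $\sigma$, then
\[
\E\,U(\la)=\sum_{k\ge0}\mathrm{inc}_k(\sigma)\,w^k .
\]
\end{thm}

The right-hand side is the partition function of a directed polymer. Our main result says that $U$ itself, and not only its mean, behaves like one. Let $\mc Z$ solve the stochastic heat equation
\[
\partial_T\mc Z=\tfrac12\partial_X^2\mc Z+\mc Z\xi,\qquad \mc Z(0,\cdot)=\delta_0,
\]
where $\xi$ is space-time white noise. Then $\log\mc Z$ is the narrow wedge solution of the KPZ equation. Let $v_\ep(T,X)$ be the point $(a,b)$ with $a+b=T/\ep^2$ and $a-b=X/\ep$.

\begin{thm}\label{thm_KPZ}
Let $q=e^{-\ep}$ and $t=t(\ep)\in[0,1)$. Let $\la(\cdot)$ be the $\qrst$ field of a Poisson process of intensity $1/w$. If $\ep\to0$ and $(1-t)/(1-q)\to\infty$, then
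\begin{align*}
Z_\ep(T,X):=\ep^{-1}e^{-T/\ep^2}\,U\big(\la(v_\ep(T,X))\big)&\longrightarrow\mc Z(T,X),\\
\ep\,\la_1(v_\ep(T,X))-\frac{T}{\ep^2}+\log\frac{1-t}{\ep}&\longrightarrow\log\mc Z(T,X)
\end{align*}
in finite-dimensional distributions on $(0,\infty)\times\R$. If instead $(1-t)/(1-q)$ has a finite limit, then $Z_\ep$ does not converge to $\mc Z$.
\end{thm}

In particular, every fixed $t\in[0,1)$ is allowed. We know of no earlier space-time KPZ limit for an RS-type dynamics with both Macdonald parameters nonzero. At $t=0$, the first row is the deformed polynuclear growth model of Aggarwal, Borodin and Wheeler \cite{ABW}. They proved one-point convergence to the KPZ equation, and listed multi-point convergence as an expected result. Theorem \ref{thm_KPZ} contains that result.

At the other end of the range of $q$, no parameter needs to be rescaled.

\begin{thm}\label{thm_DL}
Let $q=0$ and $t\in[0,1)$, and let $\la(\cdot)$ be the $\qrst$ field of a Poisson process of intensity $1/(1-t)$. As $n\to\infty$,
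\[
n^{-1/3}\big(\la_1(Tn+Xn^{2/3},\,Tn-Xn^{2/3})-2Tn\big)\longrightarrow\mc L(0,0;X,T)
\]
in finite-dimensional distributions, where $\mc L$ is the directed landscape.
\end{thm}

We prove Theorem \ref{thm_KPZ} by a microscopic Hopf--Cole transform, a method due to G\"artner \cite{Gar} and Bertini and Giacomin \cite{BeG}; see \cite{ACQ} for narrow wedge data. The equation we obtain for $U$ is a Macdonald counterpart of the four-point relation and stochastic telegraph equation of Borodin and Gorin \cite{BoG} for the six-vertex model (see also \cite{ST}). The hard step in this method is to identify the quadratic variation of the noise. For the six-vertex model this was done in \cite{CGST} by Markov duality. Here it follows from an algebraic identity: up to a martingale, the quadratic variation is the mixed derivative of a second function of the shape. The proof of Theorem \ref{thm_DL} uses the fact, exploited by Borodin \cite{Bor}, that certain Macdonald averages do not depend on one of the two parameters.

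We do not prove convergence to the directed landscape for fixed $q>0$, and we do not identify the limit when $1-t$ and $1-q$ are comparable.

In \S\ref{sec_growth} we recall $\qrst$ and define the field $\la(\cdot)$. In \S\ref{sec_cons} we prove the conservation law and Theorem \ref{thm_Sch}, and in \S\ref{sec_mom} we compute second moments. The convergence in Theorem \ref{thm_KPZ} is proved in \S\ref{sec_conv}. The remaining assertions are proved in \S\ref{sec_spec}.

\subsection*{Notation}
We write $\mu\lessdot\la$ if $\la$ is obtained from $\mu$ by adding one cell. The cell in row $r$ and column $c$ has \emph{weight} $\wt=t^{r-1}q^{1-c}$, and we set $u_i(\la)=t^{i-1}q^{-\la_i}$. For $v=(a,b)$ we write $(0,v]=(0,a]\times(0,b]$. The modified Bessel functions are denoted $I_k$. Except in \S\ref{sec_growth} and \S\ref{sec_HL}, we assume $q>0$.

\section{Growth diagrams in the quadrant}\label{sec_growth}

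\subsection{The local rules}

For $\la\lessdot\nu$, let $\mc R$ and $\mc C$ be the sets of cells of $\la$ in the row and in the column of $\nu/\la$. With arm-lengths $a$ and leg-lengths $\ell$ measured in $\la$, put
\[
\alpha_{\nu/\la}=\prod_{\mc R}\frac{1-q^{a}t^{\ell+1}}{1-q^{a+1}t^{\ell+1}}\ \prod_{\mc C}\frac{1-q^{a+1}t^{\ell}}{1-q^{a+1}t^{\ell+1}} .
\]
For $\mu\lessdot\la\lessdot\nu$, let $(r_\mu,c_\mu)$ and $(r_\nu,c_\nu)$ be the row and column of $\la/\mu$ and of $\nu/\la$. The local rules of \cite{AF} are
\[
\mc P_\la(\la\to\nu)=t^{r_\nu-1}\alpha_{\nu/\la},\qquad\qquad
\mc P_\la(\mu\to\nu)=t^{r_\nu-r_\mu-1}\frac{\alpha_{\nu/\la}}{\alpha_{\la/\mu}}\,\eta,
\]
where
\[
\eta=\frac{(1-q)(1-t)}{(1-q^{c_\mu-c_\nu}t^{r_\nu-r_\mu})(1-q^{c_\mu-c_\nu+1}t^{r_\nu-r_\mu-1})}.
\]
Aigner and Frieden prove that each of these sums over $\nu$ to $1$, as an identity in $\mathbb Q(q,t)$. For $q,t\in[0,1)$ the values lie in $[0,1]$, those at $q=0$ or $t=0$ being limits.

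\begin{defn}
Let $\Pi\subset(0,\infty)^2$ be a finite set in which no two points share a coordinate. The horizontal and vertical lines through $\Pi$ cut the quadrant into rectangles, which we take to be closed on the left and at the bottom. Label the rectangles touching the axes by $\emptyset$. Suppose that at a vertex of the grid the labels to the southwest, northwest and southeast are $\mu$, $\la$ and $\rho$. The label $\nu$ to the northeast is chosen as follows.
\begin{itemize}
\item \textbf{Nucleation:} If the vertex is in $\Pi$, then $\mu=\la=\rho$. Sample $\nu$ from $\mc P_\la(\la\to\cdot)$.
\item \textbf{Collision:} If $\la=\rho\ne\mu$, sample $\nu$ from $\mc P_\la(\mu\to\cdot)$.
\item In all other cases, $\nu=\la\cup\rho$.
\end{itemize}
The \emph{$\qrst$ field} $\la(v)$ is the label of the rectangle containing $v$.
\end{defn}

This is the $\qrst$ growth diagram of the permutation formed by $\Pi$. Only $\Pi\cap(0,v]$ affects $\la(v)$, so the definition extends to a Poisson process. The field is increasing in both coordinates. A collision can occur only at a vertex that has one point of $\Pi$ directly below it and another directly to its left.

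\subsection{The one-point distribution}

By \cite{AF}, the shape of a uniform permutation in $S_n$ has the Macdonald--Plancherel distribution
\begin{equation}\label{eq_Pl}
\frac1{n!}\Big(\frac{1-q}{1-t}\Big)^n\,[x_1\cdots x_n\,y_1\cdots y_n]\;P_\la(\mathbf x;q,t)\,Q_\la(\mathbf y;q,t).
\end{equation}
Write $\E_N$ for expectation under this distribution when $n$ is Poisson with mean $N$. We use one result about it, namely the one-level case of \cite[Theorem 1.1]{BCGS} with all power sums other than $p_1$ set to zero.

\begin{thm}[\cite{BCGS}]\label{thm_BCGS}
For $k\ge1$, with $e_k$ the elementary symmetric function,
\[
\E_N\,e_k(u_1,u_2,\dots)=\frac1{k!}\oint_{|z_1|=1}\!\cdots\oint_{|z_k|=1}\det\Big[\frac1{z_i-tz_j}\Big]_{i,j=1}^k\ \prod_{j=1}^ke^{\sqrt{wN}\,(z_j+1/z_j)}\frac{dz_j}{2\pi\mathrm i}.
\]
\end{thm}

This is stated in \cite{BCGS} for formal power series. Here both sides are entire functions of $N$.

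\section{A conservation law for $\qrst$}\label{sec_cons}

\subsection{The local identities}

Bumping preserves the weight of a cell on average.

\begin{lem}\label{lem_local}
For every $\la$ and every $\mu\lessdot\la$,
\[
\sum_\nu\mc P_\la(\la\to\nu)\wt(\nu/\la)=U(\la),\qquad\qquad
\sum_\nu\mc P_\la(\mu\to\nu)\wt(\nu/\la)=\wt(\la/\mu).
\]
\end{lem}

\begin{proof}
By continuity we may assume $t>0$. Let $\nu/\la$ lie in row $r$, so that $\wt(\nu/\la)=u_r$. For $j<r$, the cell of $\mc C$ in row $j$ contributes $t^{-1}(u_r-tu_j)/(u_r-u_j)$ to $\alpha_{\nu/\la}$. For $j\ge r$, the contributions of the cells of $\mc R$ in columns of height $j$ telescope to $(1-tu_j/u_r)/(1-u_{j+1}/u_r)$. Hence
\[
\mc P_\la(\la\to\nu)=(1-t)\prod_{j\ne r}\frac{u_r-tu_j}{u_r-u_j}.
\]
We have $u_{j+1}=tu_j$ whenever $\la_{j+1}=\la_j$. So $\prod_j(1-tzu_j)/(1-zu_j)$ is a rational function of $z$ that vanishes at infinity and has one simple pole for each $\nu\gtrdot\la$. Its partial fraction expansion is
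\[
\prod_{j\ge1}\frac{1-tzu_j}{1-zu_j}=\sum_\nu\frac{\mc P_\la(\la\to\nu)}{1-z\wt(\nu/\la)} .
\]
The coefficient of $z$ gives the first identity.

For the second, replace $(q,t)$ by $(q^{-1},t^{-1})$. This multiplies $\alpha_{\nu/\la}$ by $q^{c_\nu-1}t^{r_\nu-1}$, $\alpha_{\la/\mu}$ by $q^{c_\mu-1}t^{r_\mu-1}$, and $t^{r_\nu-r_\mu-1}\eta$ by $q^{2(c_\mu-c_\nu)}$. It therefore multiplies $\mc P_\la(\mu\to\nu)$ by
\[
q^{c_\mu-c_\nu}t^{r_\nu-r_\mu}=\wt(\nu/\la)/\wt(\la/\mu).
\]
The new expressions still sum to $1$, which is the claim.
\end{proof}

Besides $U$, we need the quantities
\[
V(\la)=(1-t)^2\sum_{i\ge1}u_i(\la)^2,\qquad\qquad\tau=\frac{1-q}{1+q}.
\]
Adding a cell in row $r$ divides $u_r$ by $q$. So for $\la\lessdot\nu$, the increment $\delta(\nu/\la):=U(\nu)-U(\la)$ satisfies
\begin{equation}\label{eq_incr}
\delta(\nu/\la)=w\wt(\nu/\la)\le(1-q)U(\nu),\qquad\qquad\tau\big(V(\nu)-V(\la)\big)=\delta(\nu/\la)^2 .
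\end{equation}

For a function $f$ of partitions, write $f(v)=f(\la(v))$. Let $\square f$ be the measure $\partial_a\partial_bf$. It has mass $f(\nu)-f(\la)-f(\rho)+f(\mu)$ at each vertex, and $f(v)=f(\emptyset)+\square f((0,v])$.

Define functions $\delta^+$ and $\delta^-$ on the quadrant as follows. Let $\delta^+=\delta(\nu/\la)$ at nucleations and collisions, let $\delta^-=\delta(\la/\mu)$ at collisions, and let both vanish elsewhere. Up to constants, $U$ and $V$ are sums over cells, so the other vertices carry no mass. Thus, by \eqref{eq_incr},
\begin{equation}\label{eq_atoms}
\square U\text{ has atoms }\delta^+-\delta^-,\qquad\qquad\tau\,\square V\text{ has atoms }(\delta^+)^2-(\delta^-)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_Sch}]
Take $\Pi=\{(i,\sigma_i)\}$. By Lemma \ref{lem_local}, the mass of $\square U$ at a vertex outside $\Pi$ has mean zero. At a point $v'\in\Pi$ it has mean $w\,\E U(v'-)$, where $v'-$ is just southwest of $v'$. Hence
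\[
\E U(v)=1+w\sum_{v'\in\Pi\cap(0,v]}\E U(v'-).
\]
Iterating gives one term $w^k$ for each increasing chain of $k$ points.
\end{proof}

\begin{ex}
For $\sigma=312$, the shapes $(3)$ and $(1,1,1)$ occur with probabilities $\frac{q^2(1-t)^2}{(1-qt)(1-q^2t)}$ and $\frac{t(1-q)^2}{(1-qt)(1-qt^2)}$, and otherwise the shape is $(2,1)$ \cite{AF}. The expected total weight of the cells is
\[
1+q^{-1}+t+\frac{(1-t)^2}{1-qt}-\frac{t(1-q)^2}{q(1-qt)}=3+w .
\]
So $\E U=1+3w+w^2$, as the theorem predicts.
\end{ex}

\subsection{The stochastic telegraph equation}

From now until \S\ref{sec_HL}, $\Pi$ is Poisson of intensity $1/w$. We use $s=a+b$ as time, with the filtration generated by the points and labels in $\{a+b\le s\}$. Define random measures
\[
M=\square U-U\,da\,db,\qquad\qquad[M]=\sum(\delta^+-\delta^-)^2,
\]
where the second has one atom at each nucleation and collision. Let
\[
G(a,b)=\sum_{n\ge0}\frac{(ab)^n}{n!^2}=I_0(2\sqrt{ab}).
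\]

\begin{prop}\label{prop_tel}
For predictable $\vp$ with bounded support and $|\vp|\le CU$, the process $\int_{a+b\le s}\vp\,dM$ is a square-integrable martingale with quadratic variation $\int_{a+b\le s}\vp^2\,d[M]$. Moreover,
\begin{align}
U(v)&=G(v)+\int_{(0,v]}G(v-v')\,M(dv'),\label{eq_mild}\\
[M]&=\tau\,\square V-2\,\delta^-M .\label{eq_energy}
\end{align}
\end{prop}

\begin{proof}
Almost surely, all nucleations and collisions occur at different times. If $\{a+b\le s\}$ contains $n$ points of $\Pi$, then it contains at most $n^2$ such events, and $U\le q^{-n}$ there. So all moments are finite.

The position of a collision and its labels $\mu,\la$ are determined strictly before it occurs. Hence $\delta^-$ is predictable, and by Lemma \ref{lem_local} the atom $\delta^+-\delta^-$ has conditional mean zero. Nucleations occur at rate $w^{-1}da\,db$, and their atoms have conditional mean $wU$. Their compensator is therefore $U\,da\,db$. This proves the first assertion.

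Iterating $U(v)=1+M((0,v])+\int_{(0,v]}U\,da\,db$ gives \eqref{eq_mild}. Identity \eqref{eq_energy} follows from \eqref{eq_atoms} and $(x-y)^2=x^2-y^2-2y(x-y)$.
\end{proof}

Identity \eqref{eq_energy} is the key to what follows. It expresses the total variance of all bumps in a region through the values of $V$, so we never need to know how often collisions occur. Taking expectations gives
\begin{equation}\label{eq_mean}
\E[M]=\tau\,\partial_a\partial_b\E V\;da\,db .
\end{equation}

\section{Second moments}\label{sec_mom}

Let $r=2\sqrt{ab}$, and abbreviate $I_k=I_k(r)$. From the classical series $I_k^2=\sum_n\binom{2n}{n-k}(ab)^n/n!^2$ we get
\begin{equation}\label{eq_Bessel}
\partial_a\partial_bI_k^2=I_{k-1}^2+2I_k^2+I_{k+1}^2,\qquad\qquad\sum_{k\in\Z}e^{ky}I_k^2=I_0\big(2r\cosh(y/2)\big).
\end{equation}
Put
\[
c=\frac{1-t}{1+t},\qquad\qquad\beta=\frac{(1-q)(1+t)}{2(1-qt)} .
\]
Then $V(\emptyset)=c$, $c\sum_{k\in\Z}t^{|k|}=1$, $0\le\beta\le1$, and $c\beta\le(1-q)/2$.

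\begin{prop}\label{prop_mom}
At the point $(a,b)$,
\begin{align}
\E(U^2-V)&=c\sum_{k\in\Z}t^{|k|}\big(I_0^2-I_k^2\big),\label{eq_gap}\\
\E V&=c\sum_{k\in\Z}\big(\beta q^{-|k|}+(1-\beta)t^{|k|}\big)I_k^2 .\label{eq_EV}
\end{align}
\end{prop}

\begin{proof}
We have $U^2-V=2(1-t)^2e_2(u_1,u_2,\dots)$ and $wN=ab$. On the unit torus,
\[
(1-t)^2z_1z_2\det\Big[\frac1{z_i-tz_j}\Big]=1-c\sum_{k\in\Z}t^{|k|}(z_1/z_2)^k .
\]
So \eqref{eq_gap} follows from Theorem \ref{thm_BCGS}.

By \eqref{eq_mild} and \eqref{eq_mean},
\[
\E U^2=G^2+\tau\,G^2*\partial_a\partial_b\E V,
\]
where $*$ is convolution on the quadrant. For $f=\sum f_n(ab)^n/n!^2$, put $\hat f=\sum f_ny^n$. This transform sends $\partial_a\partial_bf$ to $(\hat f-f_0)/y$, and $f*h$ to $y\hat f\hat h$. It sends $I_k^2$ to $g\chi^{|k|}$, where $g=(1-4y)^{-1/2}$ and $\chi=(g-1)/(g+1)$.

Let $R(x)=(1+x\chi)/(1-x\chi)$, and let $F$ be the transform of $\E V$. Using \eqref{eq_gap}, the equation for $\E U^2$ becomes
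\[
F+g-cgR(t)=g+\tau g(F-c).
\]
Since $g=(1+\chi)/(1-\chi)$ and $(1+\tau)/(1-\tau)=1/q$, the solution is
\[
F=cg\,\frac{R(t)-\tau}{1-\tau g}=cg\,\frac{(1-\chi)(1+t\chi/q)}{(1-t\chi)(1-\chi/q)}=cg\big(\beta R(1/q)+(1-\beta)R(t)\big).
\]
This is the transform of \eqref{eq_EV}.
\end{proof}

\begin{rem}
Equations \eqref{eq_mild}, \eqref{eq_mean} and \eqref{eq_EV} give the covariance of $U$ explicitly at any two points, whether or not they lie on a down-right path:
\[
\mathrm{Cov}\big(U(v_1),U(v_2)\big)=\tau\int_{(0,v_1]\cap(0,v_2]}G(v_1-v)\,G(v_2-v)\,\partial_a\partial_b\E V(v)\,dv .
\]
\end{rem}

\section{Convergence to the KPZ equation}\label{sec_conv}

In this section $q=e^{-\ep}$ and $(1-t)/\ep\to\infty$. Fix $T_0>0$. We work with points $z=(T,X)$ of the strip $\mc S=(0,T_0)\times\R$. Constants may depend on $T_0$, but not on $\ep$ or $t$.

Let $p(T,X)=e^{-X^2/2T}/\sqrt{2\pi T}$ and $\omega=T^{-1/2}p$, both extended by zero to $T\le0$. Then $p^2\le\omega$. Writing $*$ now for space-time convolution and $B$ for the beta function,
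\begin{equation}\label{eq_conv}
\omega*(T^{k/2}\omega)=B\big(\tfrac12,\tfrac{k+1}2\big)\,T^{(k+1)/2}\,\omega\qquad(k\ge0).
\end{equation}
The field $\mc Z$ is the adapted solution of $\mc Z=p+p*(\mc Z\xi)$. It is almost surely positive \cite{MF}. By \cite{CD},
\begin{equation}\label{eq_SHE2}
\E\,\mc Z(T,X)^2=p(T,X)^2\Big(1+\tfrac12\sqrt{\pi T}\;\E e^{|\mc N|}\Big),
\end{equation}
where $\mc N$ is a centered Gaussian of variance $T/2$.

\subsection{The rescaled equation}

We identify $z$ with $v_\ep(z)$. Then
\[
s=T/\ep^2,\qquad da\,db=\frac{dz}{2\ep^3},\qquad\partial_a\partial_b=\ep^4\partial_T^2-\ep^2\partial_X^2 .
\]
Define
\[
Z_\ep=\ep^{-1}e^{-s}U,\quad Y_\ep=\ep^{-2}e^{-2s}V,\quad p_\ep=\ep^{-1}e^{-s}G,\quad m_\ep=e^{-s}M,\quad[m_\ep]=e^{-2s}[M],
\]
all extended by zero outside the quadrant. Put $K^\ep_z=p_\ep(z-\cdot)$ and $K_z=p(z-\cdot)$. Equation \eqref{eq_mild} reads
\begin{equation}\label{eq_mild2}
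Z_\ep(z)=p_\ep(z)+m_\ep(K^\ep_z).
\end{equation}
Let $\mc H=L^2(\mc S,\omega\,dz)$, with norm $\|\cdot\|$.

\begin{lem}\label{lem_est}
\
\begin{enumerate}
\item We have $p_\ep^2\le C\omega$, and $p_\ep\to p$ locally uniformly on $\mc S$.
\item The map $z\mapsto K_z\in\mc H$ is continuous, and $\|K_z^\ep-K_z\|\to0$ locally uniformly on $\mc S$.
\item We have $\E[m_\ep]\le C\omega\,dz$. Consequently $\E\,m_\ep(\vp)^2\le C\|\vp\|^2$ and $\E Z_\ep^2\le C\omega$.
\item We have $Y_\ep\le Z_\ep^2$, and $\E(Z_\ep^2-Y_\ep)=O\big(\ep^2/(1-t)^2\big)$ locally uniformly on $\mc S$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $I_0(r)\asymp e^r/\sqrt{1+r}$ for $r\ge0$, and $I_0(r)\sim e^r/\sqrt{2\pi r}$ as $r\to\infty$.

(1) We have $r=\sqrt{s^2-X^2/\ep^2}\le s-X^2/2T$, and the difference tends to zero locally uniformly. This gives the convergence. It also gives $p_\ep\le CT^{-1/2}e^{-X^2/2T}$ when $r\ge s/2$. When $r<s/2$, we have $p_\ep\le\ep^{-1}e^{-s/2}\le CT^{-1/2}e^{-s/4}$. This suffices because $s\ge X^2/T$ in the quadrant.

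(2) Let $z_\ep\to z$. The function $(K^\ep_{z_\ep}-K_z)^2\omega$ tends to zero almost everywhere. By (1), it is at most $C\big(\omega(z_\ep-\cdot)+\omega(z-\cdot)\big)\omega$. These majorants converge almost everywhere, and by \eqref{eq_conv} their integrals converge to the integral of the limit. The generalized dominated convergence theorem gives $\|K^\ep_{z_\ep}-K_z\|\to0$. The same argument gives the continuity.

(3) Since $r\le T_0/\ep^2$, the second identity in \eqref{eq_Bessel} gives
\[
\sum_kq^{-|k|}I_k^2\le2I_0\big(2r\cosh(\ep/2)\big)\le C\sqrt{1+r}\;I_0^2\le C\ep^{-1}I_0^2 .
\]
Also $c\beta\le\ep/2$ and $I_k\le I_0$. So \eqref{eq_EV} and the first identity in \eqref{eq_Bessel} give $\partial_a\partial_b\E V\le CI_0^2$. Since $\tau\le\ep/2$, equation \eqref{eq_mean} yields $\E[m_\ep]\le Cp_\ep^2\,dz$. The other two bounds follow from Proposition \ref{prop_tel}, \eqref{eq_mild2} and \eqref{eq_conv}.

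(4) Clearly $V\le U^2$. From $I_k=\frac1\pi\int_0^\pi e^{r\cos x}\cos kx\,dx$ and $1-\cos kx\le k^2(1-\cos x)$, we get
\[
I_0-I_k\le k^2(I_0-I_1)\le Ck^2I_0/r .
\]
As $c\sum_kk^2t^{|k|}=2t/(1-t)^2$, equation \eqref{eq_gap} gives $\E(U^2-V)\le CI_0^2/\big(r(1-t)^2\big)$. On a compact subset of $\mc S$, $r$ has order $\ep^{-2}$.
\end{proof}

By (3), the map $\vp\mapsto m_\ep(\vp)$ extends continuously to all of $\mc H$.

\subsection{The quadratic variation}

Write $\one_T$ for the indicator function of $(0,T]\times\R$.

\begin{prop}\label{prop_QV}
Let $\vp\in C_c^\infty(\mc S)$ and $T\le T_0$. Then
\[
\int\vp\one_T\,d[m_\ep]-\int\vp\one_TZ_\ep^2\,dz\longrightarrow0
\]
in probability. The largest atom of $|m_\ep|$ in the support of $\vp$ also tends to zero in probability.
\end{prop}

\begin{proof}
Cover the support of $\vp$ by $O(\ep^{-3})$ unit squares in the coordinates $(a,b)$. Since $U$ is increasing, on each square $Z_\ep$ is at most $e^2$ times its value at the northeast corner. By Lemma \ref{lem_est}(3) and Chebyshev's inequality, $Z_\ep\le\ep^{-7/4}$ on the support with probability $1-O(\ep^{1/2})$. On this event, \eqref{eq_incr} gives
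\begin{equation}\label{eq_jump}
e^{-s}\delta^\pm\le\ep^2Z_\ep\le\ep^{1/4}
\end{equation}
on the support. This proves the assertion about atoms.

The measures $[m_\ep]$ and $Z_\ep^2\,dz$ both have mean at most $C\omega\,dz$. We may therefore approximate $\one_T$ by a smooth function and absorb it into $\vp$. By \eqref{eq_energy},
\[
\int\vp\,d[m_\ep]=\tau\int\vp e^{-2s}\,\square V-2\int\vp\,e^{-s}\delta^-\,dm_\ep .
\]
On the event \eqref{eq_jump}, the last integral is unchanged if $e^{-s}\delta^-$ is replaced by $\min(e^{-s}\delta^-,\ep^{1/4})$. The new integrand is predictable, so the new integral has second moment $O(\ep^{1/2})$.

In the first integral on the right, we integrate by parts:
\[
\tau\int V\,\partial_a\partial_b(\vp e^{-2s})\,da\,db
=\frac{2\tau}{\ep}\int Y_\ep\Big(\vp-\ep^2\partial_T\vp+\frac{\ep^4}4\partial_T^2\vp-\frac{\ep^2}4\partial_X^2\vp\Big)dz .
\]
Now $2\tau/\ep\to1$. By Lemma \ref{lem_est}(3) and (4), the right-hand side differs from $\int\vp Z_\ep^2\,dz$ by a term that tends to zero in $L^1$.
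\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of the convergence in Theorem \ref{thm_KPZ}]
We prove slightly more: each point $z$ may be replaced by a sequence $z_\ep\to z$. It suffices to show that every sequence $\ep\to0$ has a subsequence along which the convergence holds.

\emph{Step 1: a subsequential limit.} Apply Prokhorov's theorem on a countable dense subset of $\mc H$, and then Lemma \ref{lem_est}(3) and Fatou's lemma. Along a subsequence, $(m_\ep(\vp))_{\vp\in\mc H}$ converges in finite-dimensional distributions to a linear map $m:\mc H\to L^2(\PP)$ with $\E\,m(\vp)^2\le C\|\vp\|^2$. Define
\[
Z(z)=p(z)+m(K_z).
\]
This field is continuous in $L^2$, satisfies $\E Z^2\le C\omega$, and is adapted to the filtration generated by the variables $m(\vp\one_T)$. We take a predictable version.

Fix a compact subset of $\mc S$. By \eqref{eq_mild2} and Lemma \ref{lem_est}(1)--(3), we can split it into finitely many pieces, with representatives $z_i$, such that for small $\ep$ the variable $Z_\ep(z)$ is as close as we wish in $L^2$ to $p(z_i)+m_\ep(K_{z_i})$, uniformly on the $i$-th piece. The same holds for $Z$ and $m$. It follows that
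\[
m_\ep(\vp)\to m(\vp),\qquad Z_\ep(z_\ep)\to Z(z),\qquad\int\psi Z_\ep^2\,dz\to\int\psi Z^2\,dz
\]
jointly in distribution, for any finite collection of functions $\vp\in\mc H$, points $z$, and bounded compactly supported functions $\psi$.

\emph{Step 2: the limit noise.} Let $\vp\in C_c^\infty(\mc S)$, and consider the martingales $T\mapsto m_\ep(\vp\one_T)$. By Step 1 and Proposition \ref{prop_QV}, their quadratic variations converge in finite-dimensional distributions to $\int\vp^2\one_TZ^2\,dz$. They are increasing in $T$ and the limit is continuous, so they also converge in distribution for the uniform topology.

The square roots of the quadratic variations are bounded in $L^2$, hence uniformly integrable. Davis's inequality now verifies Aldous's criterion, so the martingales converge in distribution in the Skorokhod space. Their jumps tend to zero, so the limit $T\mapsto m(\vp\one_T)$ is continuous. By the $L^2$ bounds, it is a martingale for the filtration of Step 1. By \cite[Theorem VI.6.26 and Corollary VI.6.30]{JS}, quadratic variations pass to the limit for convergent martingales whose largest jumps are bounded in $L^1$. So the limit has quadratic variation $\int\vp^2\one_TZ^2\,dz$.

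By polarization, $m$ is an orthogonal martingale measure \cite{Wal} with intensity $Z^2dz$. Take an independent white noise $\xi'$, and put
\[
\xi=Z^{-1}\one_{Z\ne0}\,m+\one_{Z=0}\,\xi' .
\]
By L\'evy's characterization, $\xi$ is a white noise, and $m=Z\xi$. Thus $Z=p+p*(Z\xi)$.

\emph{Step 3: uniqueness.} Let $\mc Z$ be the solution driven by the same $\xi$, and put $f=\E(Z-\mc Z)^2$. Then $f\le C\omega$ by Step 1 and \eqref{eq_SHE2}, and $f=p^2*f\le\omega*f$. Iterating with \eqref{eq_conv} gives
\[
f\le C\,T^{k/2}\,\omega\prod_{j=1}^kB\big(\tfrac12,\tfrac j2\big)\qquad\text{for all }k .
\]
Since $B(\frac12,\frac j2)\to0$, we get $f=0$. Hence $Z_\ep\to\mc Z$.

\emph{Step 4: the first row.} Let $U_1=(1-t)q^{-\la_1}$. This is the largest term in the sum defining $U$, so $V\le U_1U$. Therefore
\[
(U-U_1)^2\le U(U-U_1)\le U^2-V .
\]
By Lemma \ref{lem_est}(4), the field $\ep^{-1}e^{-s}U_1$ also converges to $\mc Z$. As $\mc Z>0$, we may take logarithms.
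\end{proof}

\begin{rem}
The theorem also holds for a uniform permutation $\sigma\in S_n$. Put $L=\sqrt{wn}$, assume $L\ge T_0/\ep^2$, and replace $\la(a,b)$ by the label in position $(\lfloor na/L\rfloor,\lfloor nb/L\rfloor)$ of the growth diagram of $\sigma$. To see this, realize $\sigma$ by the $n$ leftmost points of $\Pi$ in $(0,\infty)\times(0,L]$. The label in question is then $\la(a',b')$, where $a'-a$ and $b'-b$ are $O(\sqrt w)$ in probability. With probability tending to one, it lies between the two shapes $\la(a\pm w^{1/4},b\pm w^{1/4})$. Since $w\to0$, these two give the same limit.
\end{rem}

\section{Specializations of the parameters}\label{sec_spec}

\subsection{The $q$-Whittaker case $t=0$}

When $t=0$, we have $U=q^{-\la_1}$, and cells outside the first row have weight zero. Lemma \ref{lem_local} then determines how the first row moves. A nucleation always lengthens it. A collision in the first row lengthens it with probability $q$, and a collision in another row never does. These are the rules of the $t$-PNG model of \cite{ABW}, whose parameter $t$ is our $q$.

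\begin{cor}
In the scaling of Theorem \ref{thm_KPZ}, the height function of the droplet $t$-PNG model converges to the narrow wedge solution of the KPZ equation, jointly at any finite set of space-time points.
\end{cor}

\subsection{Comparable $1-q$ and $1-t$}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm_KPZ}]
Suppose that $(1-t)/(1-q)\to\theta\in[0,\infty)$. Take $X=0$, so that $r=T/\ep^2$. By Proposition \ref{prop_mom},
\[
\E U^2=I_0^2+c\beta\sum_{k\in\Z}\big(q^{-|k|}-t^{|k|}\big)I_k^2 .
\]
Let $k$ be random with distribution $I_k(r)^2/I_0(2r)$. By \eqref{eq_Bessel}, $\E e^{x\ep k}\to e^{Tx^2/4}$ for all real $x$. So $\ep k$ converges to $\mc N$ together with all exponential moments. Moreover,
\[
\frac{\ep I_0(2r)}{I_0(r)^2}\to\sqrt{\pi T},\qquad\qquad\frac{c\beta}{\ep}\to\frac{\theta}{2(1+\theta)} .
\]
Hence
\[
\E Z_\ep(T,0)^2\longrightarrow p(T,0)^2\Big(1+\frac{\theta}{1+\theta}\cdot\tfrac12\sqrt{\pi T}\;\E\big(e^{|\mc N|}-e^{-\theta|\mc N|}\big)\Big).
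\]
This is strictly smaller than \eqref{eq_SHE2}. By Fatou's lemma, $Z_\ep(T,0)$ cannot converge in distribution to $\mc Z(T,0)$.
\end{proof}

\subsection{The Hall--Littlewood case $q=0$}\label{sec_HL}

Here Schensted's theorem survives up to an error of bounded mean, once a fraction $t$ of the points is discarded.

\begin{prop}\label{prop_HL}
Let $q=0$, and let $\Pi$ be a homogeneous Poisson process. Form $\Pi'$ by keeping each point of $\Pi$ independently with probability $1-t$. Let $h(v)$ be the length of the longest increasing chain in $\Pi'\cap(0,v]$. The $\qrst$ field of $\Pi$ can be coupled with $\Pi'$ so that, for all $v$,
\[
\la_1(v)\ge h(v)\qquad\text{and}\qquad\E\big(\la_1(v)-h(v)\big)\le\frac t{1-t}.
\]
\end{prop}

\begin{proof}
At $q=0$, a nucleation lengthens the first row with probability $1$ if $\la=\emptyset$. Otherwise the probability is $1-t^m$, where $m$ is the multiplicity of $\la_1$. Both values are at least $1-t$. So we may arrange that every point of $\Pi'$ lengthens the first row. Since $\la_1$ is increasing, this gives $\la_1\ge h$.

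To compare the means, return for a moment to generic $q$ and $t$. We have
\[
\prod_{i\ge1}\frac{1+\zeta u_i}{1+\zeta t^{i-1}}=\prod_{x\in\la}\frac{1+\zeta q^{-1}\wt(x)}{1+\zeta\wt(x)} .
\]
By Theorem \ref{thm_BCGS}, the $\E_N$-expectation of this product depends on $q$ and $N$ only through $(q^{-1}-1)N$. This is a statement about power series in $N$ whose coefficients are rational in $q$, $t$ and $\zeta$.

The substitution $(q,t,\la)\mapsto(t^{-1},q^{-1},\la')$ preserves the weights of the cells. By \cite[Ch.~VI, (4.14) and (5.1)]{Mac}, it also preserves \eqref{eq_Pl}. Therefore
\[
\E_N\prod_{x\in\la}\frac{1+\zeta t\wt(x)}{1+\zeta\wt(x)}
\]
depends on $t$ and $N$ only through $(1-t)N$. It is thus unchanged when $(t,N)$ is replaced by $(0,(1-t)N)$.

Set $\zeta=q^{j-1/2}$ for an integer $j\ge0$, and let $q\to0$ in each coefficient of $N$. The product tends to $t^{n_j}$, where $n_j$ is the number of cells of $\la$ to the right of column $j$. At $q=t=0$, the distribution \eqref{eq_Pl} is the Plancherel measure. Both series are entire in $N$, so Schensted's theorem gives
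\[
\E\,t^{\,n_j(\la(v))}=\PP\big(h(v)\le j\big).
\]
We have $n_j=0$ for $j\ge\la_1$, and $n_j\ge\la_1-j$ otherwise. Hence
\[
\E(\la_1-h)=\sum_{j\ge0}\big(\PP(h\le j)-\PP(\la_1\le j)\big)=\E\sum_{j<\la_1}t^{n_j}\le\frac t{1-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_DL}]
Here $\Pi'$ has intensity $1$. With $h$ in place of $\la_1$, the statement is the convergence of Poisson last passage percolation to the directed landscape \cite{DV}. By Proposition \ref{prop_HL}, $n^{-1/3}(\la_1-h)\to0$ in $L^1$ at each point.
\end{proof}

\end{document}
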